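\documentclass[10pt]{article}
\usepackage{natbib}
\usepackage[totalwidth=450pt,totalheight=640pt]{geometry}
\usepackage{times}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{boxedminipage}
\usepackage{xspace}

\newcommand{\NP}{\text{\normalfont NP}}
\newcommand{\Wone}{\text{\normalfont W[1]}}
\newcommand{\dist}{{\normalfont\textsf{dist}}}
\newcommand{\cost}{{\normalfont\textsf{cost}}}
\newcommand{\out}{{\normalfont\textsf{out}}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\VC}{\textsc{Vertex Cover}\xspace}
\newcommand{\WVC}{\textsc{Weighted Vertex Cover}\xspace}
\newcommand{\PLSF}{\textsc{pLS-Set Function}\xspace}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\taskbox}[4]{%
\begin{center}
\begin{boxedminipage}{0.98\columnwidth}
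#1\\[5pt]
\begin{tabular}{l p{0.78\columnwidth}}
Input: & #2\\
Parameter: & #3\\
Task: & #4
\end{tabular}
\end{boxedminipage}
\end{center}}

\begin{document}

\title{Degeneracy Governs Permissive Local Search}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Deciding whether a solution can be improved by exchanging at most $k$ elements
is $\Wone$-hard for many optimization problems, even on very sparse inputs.
A \emph{permissive} algorithm has an easier task: it may return any better
solution, and it may give up only if no exchange of at most $k$ elements helps.

Gaspers et al.\ (AAAI 2012) proved that permissive local search for \VC is
fixed-parameter tractable on $\beta$-separable graphs, where both strict local
search and exact optimization are hard.

We extend their theorem to arbitrary objective functions and to a much larger
family of graphs. Suppose that the pairs of elements on which the objective
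violates submodularity are edges of a given $d$-degenerate graph. Then a
solution that is at least as good as every solution within distance $k$ can be
found in time $(\ee(d+1))^{(1+o(1))k}$ times a polynomial. In particular,
permissive local search is fixed-parameter tractable for \emph{every} valued
constraint satisfaction problem with a bounded domain and a primal graph of
degeneracy $n^{o(1)}$. This covers weighted \textsc{Max $c$-Cut} and
\textsc{Max Sat}.

The result is tight in two ways. The exponent $k$ is optimal under the Strong
Exponential Time Hypothesis. Moreover, if the objective is given by an oracle,
then a class of graphs admits a fixed-parameter algorithm if and only if its
degeneracy is $n^{o(1)}$.
\end{abstract}

\section{Introduction}

A local search heuristic keeps a feasible solution and replaces it by a better
one nearby for as long as it can. The usual meaning of ``nearby'' is the
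\emph{$k$-exchange neighborhood}, which consists of the solutions that differ
from the current one in at most $k$ elements. Increasing $k$ removes poor local
optima, but listing the neighborhood takes $n^{\Theta(k)}$ steps on an input of
size $n$.

Parameterized complexity \citep{DowneyFellows99} asks whether $k$ can be moved
out of the exponent of $n$. A problem is \emph{fixed-parameter tractable (FPT)}
if it can be solved in time $g(k)n^{O(1)}$ for some function $g$, and
$\Wone$-hardness is the standard evidence that it cannot. For local search the
answer depends on what the algorithm is allowed to return. A \emph{strict}
algorithm must return a better solution from the neighborhood whenever there is
one. A \emph{permissive} algorithm \citep{MarxSchlotter11,KrokhinMarx12} must
succeed under the same condition, but its output may lie anywhere. Iterating
either kind of algorithm ends in a solution that no $k$-exchange improves.

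\citet{Gaspers12} separated the two notions. They call a graph
\emph{$\beta$-separable} if deleting some vertices of degree at most $\beta$
leaves a graph of maximum degree at most $\beta$. Their main theorem solves
permissive local search for \VC on such graphs in time
$2^q q^{O(\log q)}n^{O(1)}$, where $q=(\beta+1)k$. They also show that the strict
version is $\Wone$-hard, and \VC itself \NP-hard, on $2$-separable graphs. They
ask for a wider range of problems with this behavior.

Their algorithm relies on two features of \VC. The vertices that leave the cover
form an independent set, and once an independent superset of them is known,
bipartite matching finishes the job. For \textsc{Max Cut} or \textsc{Max Sat}
neither feature is available. In this paper we show that neither is needed. It
is enough that the pairs of elements on which the objective fails to be
submodular form a sparse graph, and we determine how sparse this graph has to be.

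\paragraph{Relevant results.}
\citet{Fellows12} gave strict FPT algorithms for several problems on planar,
minor-free, and bounded-degree graphs, and \citet{Szeider11} studied the strict
problem for \textsc{Sat} and \textsc{Max Sat}. For \VC, strict algorithms with
running time $\ell^{g(k)}n^{O(1)}$ are known when $\ell$ is the maximum degree
\citep{KatzmannKomusiewicz17}, or the $h$-index, the treewidth, or the
modular-width \citep{KomusiewiczMorawietz22}. The first three of these are upper
bounds on the degeneracy. For \textsc{Max $c$-Cut}, \citet{Garvardt23} gave a
strict algorithm with running time $(3\ee\Delta)^k n^{O(1)}$, where $\Delta$ is
the maximum degree. They proved that the strict problem is $\Wone$-hard on
$2$-degenerate graphs, and that permissive local search for \textsc{Max Cut} is
not FPT on general graphs unless $\text{FPT}=\Wone$. \citet{Gruettemeier25} treat
a large family of partitioning problems whose items fall into few types.
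\citet{Anand25} consider local search for constraint satisfaction with the
distance measured in constraints, whereas we measure it in variables.

The closest technique is the independence covering lemma of
\citet{Lokshtanov20}, a descendant of random separation \citep{CaiChanChan06}. It
covers all independent sets of size at most $k$ in a degenerate or nowhere dense
graph by few independent sets. Substituting it into the algorithm of
\citet{Gaspers12} gives an FPT algorithm for permissive \VC on these graphs. We
have not seen this consequence stated, but we regard it as known and take it as
our baseline. We use the same random coloring as \citet{Lokshtanov20}. Their
covering families, however, do not suffice for us, because our improving sets
need not be independent. We use the coloring to build a submodular upper bound
on the objective. Minimizing such upper bounds is an established heuristic
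\citep{NarasimhanBilmes05,Rother05,Gorelick14}. What we add is a small family of
upper bounds such that every small exchange is evaluated exactly by one of them.

\paragraph{Our results.}
We describe a solution by the set $Y$ of elements in which it differs from the
current one, and write $f(Y)$ for its cost. A \emph{conflict graph} for $f$ is a
graph whose edges include all pairs on which $f$ violates submodularity. The
notation $O^*$ hides a factor polynomial in the input length, of degree
independent of $k$ and $d$.
\begin{itemize}
\item Given any function $f$ and a $d$-degenerate conflict graph for it, we find
  a solution at least as good as the whole $k$-exchange neighborhood in
  deterministic time $O^*((\ee(d+1))^{(1+o(1))k})$ (Theorem~\ref{thm:main}).
  The theorem of \citet{Gaspers12} is a special case, and its exponential factor
  $2^{(\beta+1)k}$ drops to $(\ee(\beta+1))^{(1/2+o(1))k}$
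  (Corollary~\ref{cor:vc}).
\item Permissive local search is FPT for all valued constraint satisfaction
  problems with bounded domain and primal graphs of degeneracy $n^{o(1)}$
  (Corollary~\ref{cor:vcsp}). Weights and hard constraints are unrestricted. To
  our knowledge this was not known even for unweighted \textsc{Max Cut} on
  $2$-degenerate graphs.
\item The separation between strict and permissive local search occurs for
  \emph{every} non-submodular finite-valued Boolean constraint language with
  unary costs (Theorem~\ref{thm:strict}). This answers the question of
  \citet{Gaspers12} mentioned above.
\item The exponent in our running time cannot be lowered to $(1-\varepsilon)k$
  under the Strong Exponential Time Hypothesis, already for \WVC
  (Theorem~\ref{thm:seth}).
\item On \emph{every} conflict graph of degeneracy $d$, about
  $(d/11k)^{\lfloor k/2\rfloor}$ evaluations of $f$ are necessary
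  (Theorem~\ref{thm:query}). This yields an unconditional characterization of
  the tractable graph classes in the oracle model
  (Corollary~\ref{cor:dichotomy}).
\end{itemize}

\section{Preliminaries}

For sets, $\dist(S,S')$ is the size of their symmetric difference. For
assignments, it is the number of variables on which they disagree. We abbreviate
$T\cup\{u\}$ by $T+u$, and $\ee$ is Euler's number.

Graphs are finite and simple. We write $G[Y]$ for the subgraph induced by $Y$
and $N(Y)$ for the set of vertices outside $Y$ with a neighbor in $Y$. If $G$ is
oriented, $N^+(Y)$ is the set of vertices outside $Y$ that receive an arc from
$Y$. A graph is \emph{$d$-degenerate} if it can be emptied by repeatedly deleting
a vertex of degree at most $d$, and its \emph{degeneracy} is the least such $d$.
Directing each edge away from the endpoint that is deleted first gives, in
polynomial time, an orientation with out-degrees at most $d$. A graph of
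degeneracy $d$ has a subgraph of minimum degree $d$.

A class $\mathcal C$ of graphs has \emph{degeneracy $n^{o(1)}$} if for every
$\varepsilon>0$ there is a constant $c_\varepsilon$ such that each $n$-vertex
graph in $\mathcal C$ has degeneracy at most $c_\varepsilon n^\varepsilon$.
Examples are the classes of bounded degeneracy and the nowhere dense classes
\citep{NesetrilOssona11}. The bound $g(k)$ in our running times for such a class
is computable whenever $c_{1/k}$ is computable from $k$.

Let $f\colon 2^V\to\Z$. For distinct $u,v\in V$ and
$T\subseteq V\setminus\{u,v\}$ put
\[
  \Delta_{uv}f(T)=f(T+u+v)-f(T+u)-f(T+v)+f(T).
\]
The function $f$ is \emph{submodular} if and only if all these numbers are at
most $0$ \citep[Theorem~44.1]{Schrijver03}.

\begin{theorem}[\citealp{GLS81,Schrijver00}]\label{thm:sfm}
A minimizer of a submodular function $f\colon 2^V\to\Z$ that is given by an
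evaluation oracle can be found deterministically in polynomial time, with
$|V|^{O(1)}$ oracle calls.
\end{theorem}

\begin{definition}
A graph $G=(V,E)$ is a \emph{conflict graph} for $f\colon 2^V\to\Z$ if
$\Delta_{uv}f(T)\le0$ for all distinct non-adjacent $u,v$ and all
$T\subseteq V\setminus\{u,v\}$.
\end{definition}

The smallest conflict graph is the supermodular dependency graph, which
\citet{FeigeIzsak13} introduced for welfare maximization. In the following
problem the empty set stands for the current solution.

\taskbox{\PLSF}
{A graph $G=(V,E)$, an integer $B$, an oracle for a function
 $f\colon 2^V\to\{-B,\dots,B\}$ with conflict graph $G$, and a positive integer
 $k$.}
{$k$.}
{Return a set $Y\subseteq V$ with $f(Y)<f(\emptyset)$, or report correctly that
 $f(X)\ge f(\emptyset)$ for all $X\subseteq V$ with $|X|\le k$.}

An instance of the \emph{valued constraint satisfaction problem (VCSP)} has a set
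of variables, an explicitly listed finite domain $D$, and a list of constraints.
A constraint applies a cost function $D^r\to\Z\cup\{\infty\}$ to a tuple of
variables, its \emph{scope}. The total cost $\cost(\alpha)$ of an assignment
$\alpha$ is to be minimized. Two variables are adjacent in the \emph{primal
graph} if some scope contains both. Cost functions may be represented in any way
that allows evaluation in polynomial time. We assume that the input includes a
number $C$ that bounds the sum, over all constraints, of the largest absolute
value of a finite cost. Strict and permissive local search for the VCSP and for
(\textsc{Weighted}) \VC refer to the distance $\dist$ and start from a solution
of finite cost.

\section{Hardness proofs}

This section contains three lower bounds. The first shows that permissiveness is
necessary for our algorithm, the second that its exponent is optimal, and the
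third that its sparsity assumption is optimal. We start from the following
result.

\begin{theorem}[\citealp{Gaspers12}]\label{thm:source}
On $2$-degenerate graphs, \VC is \NP-hard and strict local search for \VC is
$\Wone$-hard.
\end{theorem}

Let $\Gamma$ be a set of integer-valued functions of Boolean variables, which we
identify with set functions. By $\mathrm{VCSP}(\Gamma)$ we denote the Boolean
instances in which each cost function is either unary and integer-valued or a
positive integer multiple of a member of $\Gamma$. If all members of $\Gamma$ are
submodular, Theorem~\ref{thm:sfm} finds an optimum in polynomial time. In all
other cases the hardness of \VC carries over.

\begin{theorem}\label{thm:strict}
Suppose that $\Gamma$ contains a non-submodular function of arity $r$. Then, on
instances with a $\max(2,r-1)$-degenerate primal graph, $\mathrm{VCSP}(\Gamma)$
is \NP-hard and strict local search for it is $\Wone$-hard.
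\end{theorem}
\begin{proof}
Let $\varphi$ be the function. After permuting its arguments, there is a tuple
$b\in\{0,1\}^{r-2}$ with
\[
 \delta:=\varphi(1,1,b)-\varphi(1,0,b)-\varphi(0,1,b)+\varphi(0,0,b)\ge1 .
\]
Hence $\varphi(x,y,b)=\delta(1-x)(1-y)+\psi_1(x)+\psi_2(y)$ for integer-valued
unary functions $\psi_1,\psi_2$.

Let $H$ be a $2$-degenerate graph with $n$ vertices. For each vertex $v$ create a
variable $x_v$ with unary cost $x_v$. For each edge $uv$ create a tuple $z_{uv}$
of $r-2$ new variables and the three constraints
\[
 (n+1)\varphi(x_u,x_v,z_{uv}),\qquad -(n+1)\psi_1(x_u),\qquad -(n+1)\psi_2(x_v).
\]
Let $C_0$ be the sum of the largest absolute values of all these constraints.
Finally, charge $2C_0+1$ for each variable of each $z_{uv}$ that differs from the
corresponding entry of $b$. Deleting the new variables first shows that the
primal graph is $\max(2,r-1)$-degenerate.

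Call an assignment \emph{regular} if $z_{uv}=b$ for all edges. A regular
assignment costs at most $C_0$, and every other assignment costs more. Regular
assignments correspond to the sets $S=\{v\mid x_v=1\}$, and this correspondence
preserves distances. The assignment for $S$ costs $|S|$ plus $(n+1)\delta$ for
each edge that $S$ does not cover. So, if $S$ is a vertex cover, the cheaper
assignments are exactly those of the smaller vertex covers. Both claims now
follow from Theorem~\ref{thm:source}.
\end{proof}

The Strong Exponential Time Hypothesis (SETH) of \citet{ImpagliazzoPaturi01}
states that there is no $\delta>0$ such that, for all $\ell$, satisfiability of
$\ell$-CNF formulas with $\nu$ variables can be decided in time
$O^*(2^{(1-\delta)\nu})$. The next reduction lists the assignments to blocks of
variables, in the manner of \citet{PatrascuWilliams10}. We use two levels of
blocks, so that checking the clauses adds only a small fraction to $k$.

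\begin{theorem}\label{thm:seth}
Assume SETH. For no $\varepsilon>0$ and no function $g$ can permissive local
search for \WVC on $d$-degenerate graphs be solved in time
$O^*(g(k)\,d^{(1-\varepsilon)k})$.
\end{theorem}
\begin{proof}
Suppose there is such an algorithm, with $\varepsilon<1$ and a hidden polynomial
of degree $a\ge1$. Fix $\ell$. Choose $t\ge\ell$ with
$3a\ell/t\le\varepsilon/4$ and let $m=\binom t\ell$. Then choose $s$ so large
that $p=ts$ satisfies $m+1\le\varepsilon p/4$. None of these numbers depends on
the formula.

Let $\phi$ be an $\ell$-CNF formula with $\nu$ variables. After adding fewer than
$p$ variables we may assume that $p$ divides $\nu$. Split the variables into $p$
\emph{blocks} of equal size, each with $M=2^{\nu/p}$ assignments, and split the
blocks into $t$ \emph{groups} of $s$ blocks. A \emph{window} is a union of $\ell$
groups. There are $m$ windows, and each clause has all its variables in some
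window. We build a graph with the following vertices.
\begin{itemize}
\item For each window $J$ and each assignment $\tau$ to $J$ that satisfies all
  clauses lying inside $J$, there is a \emph{test vertex} $(J,\tau)$ of weight
  $1$. Let $W$ be the number of test vertices plus one.
\item For each block $i$ and each assignment $\sigma$ to it, there is a
  \emph{block vertex} $(i,\sigma)$ of weight $W$.
\item There is one vertex $z$ of weight $pW+m-1$.
\end{itemize}
The block vertices of each block form a clique. The vertices $(i,\sigma)$ and
$(J,\tau)$ are adjacent if block $i$ lies in $J$ and $\tau$ disagrees with
$\sigma$. The vertex $z$ is adjacent to all others. Let $S$ consist of all
vertices except $z$, and let $k=p+m+1$.

Suppose $\phi$ has a satisfying assignment. Its restrictions to the blocks and
windows form an independent set with $p+m$ vertices and weight $pW+m$. The
complement of this set is a vertex cover that is lighter than $S$ and has
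distance $k$ from $S$.

Conversely, suppose there is a lighter vertex cover at any distance. Its
complement $I$ is independent and has weight at least $pW+m$, so $z\notin I$. The
test vertices together weigh less than $W$. Hence $I$ contains exactly one vertex
from each block, and at least $m$ test vertices. The block vertices define an
assignment $\sigma$ to all variables, and each test vertex $(J,\tau)$ in $I$ has
$\tau=\sigma|_J$. Thus $I$ contains $(J,\sigma|_J)$ for every window $J$, and
$\sigma$ satisfies $\phi$.

The algorithm therefore returns a lighter cover if and only if $\phi$ is
satisfiable. A test vertex has at most $\ell s(M-1)+1\le pM$ neighbors, and once
the test vertices are deleted, each block vertex has degree $M$. So the graph is
$pM$-degenerate. It has $n=O(M^{\ell s})=O(2^{\ell\nu/t})$ vertices. The instance
has length $O(n^3)$ and can be built in time $n^3\nu^{O(1)}$. Since
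$k\le(1+\varepsilon/4)p$, the total time is $O^*(2^{\lambda\nu})$ with
\[
 \lambda=(1-\varepsilon)(1+\varepsilon/4)+3a\ell/t\le1-\varepsilon/2 .
\]
As $\ell$ was arbitrary, SETH fails.
\end{proof}

Theorem~\ref{thm:seth} constructs graphs of its own choosing. We now show that in
the oracle model \emph{every} graph of large degeneracy is hard. Let $F$ be a
graph on a set $V$ of $n$ vertices and let $\emptyset\neq X\subseteq V$. Define
\[
 f_{F,X}(Y)=
 \begin{cases}
   n-|Y| & \text{if $Y$ is not independent in $F$,}\\
   -1    & \text{if $Y$ is independent in $F$ and $X\subseteq Y$,}\\
   0     & \text{otherwise.}
 \end{cases}
\]
Let $f_F$ be the same function with the value $-1$ replaced by $0$.

\begin{lemma}\label{lem:hidden}
$F$ is a conflict graph for $f_{F,X}$ and for $f_F$.
\end{lemma}
\begin{proof}
Let $f$ be one of the two functions, let $u,v$ be distinct and non-adjacent, and
let $T\subseteq V\setminus\{u,v\}$.

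First suppose that $T+u+v$ is independent. Then all four sets in
$\Delta_{uv}f(T)$ are independent, and $\Delta_{uv}f_F(T)=0$. If $X$ is contained
in one of $T+u$ and $T+v$, it is contained in $T+u+v$. If it is contained in
both, it is also contained in $T$. Hence $\Delta_{uv}f_{F,X}(T)\le0$.

Now suppose that $T+u+v$ is not independent. As $uv$ is not an edge, we may
assume by symmetry that $T+u$ is not independent. Then $f(T+u+v)-f(T+u)=-1$, and
it remains to show that $f(T+v)-f(T)\ge-1$. If $T$ is not independent, this holds
with equality. If $T$ is independent, it holds because $f(T)\le0$ and
$f(T+v)\ge-1$.
\end{proof}

Part~(b) of the next theorem uses the graph by which \citet{Lokshtanov20} show
that independence covering fails on general graphs.

\begin{theorem}\label{thm:query}
Let $G$ be a graph with $n$ vertices and degeneracy $d$, and let $k\ge2$. Suppose
that a randomized algorithm makes at most $q$ oracle calls and is correct with
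probability at least $2/3$ on every instance $(G,n,f,k)$ of \PLSF. Then
\begin{enumerate}
\item[(a)] $q+1\ge\frac12\bigl(\frac{d}{11k}\bigr)^{\lfloor k/2\rfloor}$, and
\item[(b)] $q+1\ge\frac23(d+1)^k$ if $G$ is a disjoint union of $k$ cliques of
  size $d+1$.
\end{enumerate}
\end{theorem}
\begin{proof}
In both parts we choose a random spanning subgraph $F$ of $G$ and a random
nonempty set $X$ of at most $k$ vertices. The choices of $F$, of $X$, and of the
coin tosses of the algorithm are mutually independent. By
Lemma~\ref{lem:hidden}, both $f_F$ and $f_{F,X}$ give valid instances.

Let $\mathcal Y$ be the family of sets that the algorithm queries or returns when
it runs on $f_F$. It has at most $q+1$ members and does not depend on $X$. Say
that there is a \emph{hit} if some member of $\mathcal Y$ is independent in $F$
and contains $X$. Without a hit, the run on $f_{F,X}$ with the same coin tosses
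is identical, and it does not return a set of negative value. If $X$ is
independent in $F$, this is an error, because
$f_{F,X}(X)=-1<0=f_{F,X}(\emptyset)$. Therefore
\begin{equation}\label{eq:hit}
 \Pr[\text{hit}]\ \ge\ \tfrac23\Pr[X\text{ is independent in }F].
\end{equation}

For (b), let $F=G$ and let $X$ consist of one uniformly random vertex from each
clique. Then $X$ is independent, and an independent set contains at most one of
the $(d+1)^k$ possible sets $X$. Thus $\Pr[\text{hit}]\le(q+1)(d+1)^{-k}$, and
\eqref{eq:hit} gives the claim.

For (a), we may assume $d>11k$, as otherwise there is nothing to prove. Let
$h=\lfloor k/2\rfloor$, and let $H$ be a subgraph of $G$ of minimum degree $d$.
It has $n'>d$ vertices and $m'\ge dn'/2$ edges. Put each edge of $H$ into $F$
independently with probability $1/(2h)$, and put no other edge into $F$. Draw $h$
edges of $H$ uniformly and independently, and let $X$ be the set of their
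endpoints. Since $|X|\le2h$,
\[
 \Pr[X\text{ is independent in }F]\ \ge\
 \Bigl(1-\frac1{2h}\Bigr)^{h(2h-1)}\ \ge\ \ee^{-h}.
\]

Call $F$ \emph{bad} if one of its independent sets spans more than $4hn'$ edges
of $H$. A fixed subset of $V(H)$ that spans this many edges is independent in $F$
with probability at most $\ee^{-2n'}$. As $n'\ge h+2$,
\[
 \Pr[F\text{ is bad}]\ \le\ 2^{n'}\ee^{-2n'}\ \le\ \ee^{-n'}\ \le\
 \tfrac16\ee^{-h}.
\]
Now fix the coin tosses and a graph $F$ that is not bad. This fixes $\mathcal Y$.
A set contains $X$ only if it spans all $h$ drawn edges. For an independent set
of $F$ this has probability at most $(4hn'/m')^h\le(8h/d)^h$. Together with
\eqref{eq:hit} we obtain
\[
 \tfrac23\ee^{-h}\ \le\ \Pr[\text{hit}]\ \le\
 \tfrac16\ee^{-h}+(q+1)\Bigl(\frac{8h}{d}\Bigr)^h .
\]
Hence $q+1\ge\frac12(d/(8\ee h))^h$, and $8\ee h\le4\ee k\le11k$.
\end{proof}

\begin{remark}
{\rm The exponent in (a) cannot be increased for all graphs. If $G=K_{d,d}$, a
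set of size at most $k$ has at most $\lfloor k/2\rfloor$ vertices on one of the
sides. Once these are fixed, $f$ is submodular on the other side. So
$O(d^{\lfloor k/2\rfloor})$ applications of Theorem~\ref{thm:sfm} suffice.}
\end{remark}

\section{FPT Algorithm}

We now solve \PLSF on degenerate conflict graphs. The algorithm tries a number of
subsets $R\subseteq V$ and minimizes one submodular function for each of them.
The subsets can be drawn at random, or they can be taken from a family of the
following kind.

\begin{definition}
A family $\mathcal R$ of subsets of a set $U$ is \emph{$(r,s)$-cover-free} if for
all disjoint $P,Q\subseteq U$ with $|P|=r$ and $|Q|=s$, some $R\in\mathcal R$
contains $P$ and is disjoint from $Q$.
\end{definition}

\begin{theorem}[\citealp{BshoutyGabizon17}]\label{thm:cff}
Let $1\le r<s$ and $u\ge r+s$, and put
$L=(r+s)\binom{r+s}{r}/\log\binom{r+s}{r}$. An $(r,s)$-cover-free family of size
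$L^{1+o(1)}\log u$ on a set of $u$ elements can be constructed deterministically
in time $O(L^{1+o(1)}u\log u)$. The term $o(1)$ is independent of $u$ and tends
to $0$ as $r+s$ grows.
\end{theorem}

Fix an orientation of the conflict graph. We say that $R$ \emph{isolates} a set
$X$ if $X\subseteq R$ and $N^+(X)\cap R=\emptyset$. Note that $X$ may span edges,
and that $R$ may contain any number of in-neighbors of $X$. The key fact is that
all sets isolated by $R$ can be searched at once.

\begin{lemma}\label{lem:main}
Let $(G,B,f,k)$ be an instance of \PLSF, let $G$ be oriented, and let
$R\subseteq V$. With one application of Theorem~\ref{thm:sfm} we can find a set
$Y_R$ such that $f(Y_R)\le f(X)$ for every set $X$ that $R$ isolates.
\end{lemma}

We first derive the main theorem from the lemma, and prove the lemma afterwards.

\begin{theorem}\label{thm:main}
Let $(G,B,f,k)$ be an instance of \PLSF and let $d\ge1$. Suppose that $G$ is
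$d$-degenerate or, more generally, is given with an orientation of maximum
out-degree at most $d$. Then a set $Y$ with
\[
 f(Y)\le f(X)\qquad\text{for all }X\subseteq V\text{ with }|X|\le k
\]
can be found
\begin{enumerate}
\item[(a)] with probability at least $2/3$ in time $O^*((\ee(d+1))^k)$, and
\item[(b)] deterministically in time $O^*((\ee(d+1))^{(1+o(1))k})$.
\end{enumerate}
The term $o(1)$ is bounded and tends to $0$ as $k$ grows, uniformly in $d$. The
same bounds hold for solving \PLSF.
\end{theorem}
\begin{proof}
Let $n=|V|$. We may assume that $k,d\le n$ and that $G$ is oriented with
out-degrees at most $d$. Let $X^*$ minimize $f$ among the sets of size at most
$k$. Then $|N^+(X^*)|\le dk$. We construct a family $\mathcal R$ of subsets of
$V$, apply Lemma~\ref{lem:main} to each member, and let $Y$ be a set $Y_R$ of
least value. If some member isolates $X^*$, then $f(Y)\le f(X^*)$, as required.

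For (a), form $R$ by taking each vertex independently with probability
$1/(d+1)$. The sets $X^*$ and $N^+(X^*)$ are disjoint, so $R$ isolates $X^*$ with
probability at least
\[
 \Bigl(\frac1{d+1}\Bigr)^{k}\Bigl(1-\frac1{d+1}\Bigr)^{dk}
 \ \ge\ (\ee(d+1))^{-k}.
\]
Let $\mathcal R$ consist of $\lceil2(\ee(d+1))^k\rceil$ independent samples. The
probability that none of them isolates $X^*$ is at most $\ee^{-2}<1/3$.

For (b), let $r=k$ and $s=dk+1$, and add $r+s$ dummy elements to $V$. Construct
an $(r,s)$-cover-free family on the enlarged set by Theorem~\ref{thm:cff}, and
intersect its members with $V$ to obtain $\mathcal R$. The dummy elements allow
us to extend $X^*$ and $N^+(X^*)$ to disjoint sets of sizes $r$ and $s$. Hence
some member of $\mathcal R$ isolates $X^*$. The running time follows because
$r+s$ is polynomial in $n$ and
\[
 \binom{r+s}{r}=\frac{(d+1)k+1}{dk+1}\binom{(d+1)k}{k}\le2(\ee(d+1))^k .
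\]

To solve \PLSF, return $Y$ if $f(Y)<f(\emptyset)$. Otherwise
$f(X^*)\ge f(Y)\ge f(\emptyset)$, and we report that no set of size at most $k$
is an improvement.
\end{proof}

It remains to prove the lemma. We add a penalty to $f$ that makes it submodular
and that vanishes on the isolated sets.

\begin{proof}[Proof of Lemma~\ref{lem:main}]
For $Y\subseteq R$, let $\out(Y)$ be the number of arcs from $Y$ to
$R\setminus Y$, and define
\[
 f_R(Y)=f(Y)+4B\cdot\out(Y).
\]
We claim that $f_R$ is submodular on $2^R$. Write $y_v=1$ if $v\in Y$ and $y_v=0$
otherwise. Then $\out(Y)$ is the sum of $y_u(1-y_v)$ over the arcs $(u,v)$ of
$G[R]$. So, for distinct $u,v\in R$ and $T\subseteq R\setminus\{u,v\}$, the
number $\Delta_{uv}\out(T)$ is $-1$ if $u$ and $v$ are adjacent and $0$ if they
are not. If they are not adjacent, then
$\Delta_{uv}f_R(T)=\Delta_{uv}f(T)\le0$, because $G$ is a conflict graph. If they
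are adjacent, then $\Delta_{uv}f_R(T)=\Delta_{uv}f(T)-4B\le0$, because
$|f|\le B$. This proves the claim.

One evaluation of $f_R$ takes one evaluation of $f$. Let $Y_R$ be a minimizer of
$f_R$, found by Theorem~\ref{thm:sfm}. If $R$ isolates $X$, then $X\subseteq R$
and $\out(X)=0$. Therefore
\[
 f(Y_R)\le f_R(Y_R)\le f_R(X)=f(X). \qedhere
\]
\end{proof}

\begin{remark}
{\rm We have no control over the size of $Y_R$, and this is where permissiveness
is used. If $f$ is a quadratic polynomial in the variables $y_v$, as it is for
\textsc{Max Cut}, then so is $f_R$, and each $Y_R$ is found by a single minimum
cut computation \citep{KolmogorovZabih04}. By Theorem~\ref{thm:query}(b), the
number of oracle calls in part~(a) is optimal up to a factor of
$\ee^k n^{O(1)}$.}
\end{remark}

We turn to the applications, beginning with \VC.

\begin{corollary}\label{cor:vc}
Let $H$ be a graph with positive integer vertex weights $w$, and let $S$ be a
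vertex cover such that $H[S]$ is $d$-degenerate, where $d\ge1$. Given
$\kappa\ge1$, we can find in time $O^*((\ee(d+1))^{(1+o(1))\kappa})$ a vertex
cover that is no heavier than any vertex cover $S'$ with
$|S\setminus S'|\le\kappa$. Permissive local search is solved by taking
$\kappa=k$, and for unit weights by taking $\kappa=\lceil k/2\rceil$.
\end{corollary}
\begin{proof}
Let $W$ be the total weight of $H$. For $Y\subseteq S$ define
\[
 f(Y)=w(N(Y)\setminus S)-w(Y)+(W+1)\,|E(H[Y])| .
\]
The first term is a weighted coverage function and hence submodular, and the
second is linear. The third contributes $0$ to $\Delta_{uv}f$ when $u$ and $v$
are not adjacent. So $H[S]$ is a conflict graph for $f$. Apply
Theorem~\ref{thm:main}(b) with parameter $\kappa$ and $B=W+(W+1)|E(H)|$. The
resulting set $Y$ satisfies $f(Y)\le f(\emptyset)=0$ and is therefore
independent. Thus $(S\setminus Y)\cup(N(Y)\setminus S)$ is a vertex cover of
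weight $w(S)+f(Y)$.

Let $S'$ be a vertex cover such that $X=S\setminus S'$ has at most $\kappa$
elements. Then $X$ is independent and $N(X)\setminus S\subseteq S'\setminus S$.
Hence $f(Y)\le f(X)\le w(S')-w(S)$, which proves the first claim.

The choice $\kappa=k$ works because $|S\setminus S'|\le\dist(S,S')$. For unit
weights, suppose that $|S'|<|S|$ and $\dist(S,S')\le k$. Then
$j=|S'\setminus S|$ is at most $(k-1)/2$. Add vertices of $S\setminus S'$ to $S'$
until exactly $j+1\le\lceil k/2\rceil$ of them remain outside. The result is a
vertex cover of size $|S|-1$ to which the first claim applies.
\end{proof}

Every $\beta$-separable graph is $\beta$-degenerate, so
Corollary~\ref{cor:vc} contains the main theorem of \citet{Gaspers12}. The
containment is proper, since the complete $(\beta+1)$-ary tree of depth two is
not $\beta$-separable. For weighted instances the exponent is optimal by
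Theorem~\ref{thm:seth}.

The next application puts no restriction on the constraints.

\begin{corollary}\label{cor:vcsp}
Consider a VCSP instance with domain size $c\ge2$ and a $d$-degenerate primal
graph, where $d\ge1$, and an assignment $\alpha$ of finite cost. In time
\[
 O^*\bigl((\ee(d+1)(c-1))^{(1+o(1))k}\bigr)
\]
we can find an assignment that costs no more than any assignment $\alpha'$ with
$\dist(\alpha,\alpha')\le k$.
\end{corollary}
\begin{proof}
Replace each infinite value of a cost function by $2C+1$. Assignments that had
finite cost keep it, and it is at most $C$. All other assignments now cost more
than $C$. We may therefore assume that all costs are finite.

Fix an order of the domain. Let $V$ be the set of pairs $(x,a)$ where $x$ is a
variable and $a\ne\alpha(x)$ is a value. For $Y\subseteq V$, let $\alpha_Y(x)$ be
the least $a$ with $(x,a)\in Y$, and let $\alpha_Y(x)=\alpha(x)$ if there is no
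such $a$. Put $f(Y)=\cost(\alpha_Y)$. We can take $B$ to be $2C+1$ times the
number of constraints. Each assignment within distance $k$ of $\alpha$ equals
$\alpha_X$ for some $X$ with $|X|\le k$.

Let $G$ be the graph on $V$ in which distinct pairs $(x,a)$ and $(y,b)$ are
adjacent if $x=y$ or if $xy$ is an edge of the primal graph. Suppose that
$u=(x,a)$ and $v=(y,b)$ are distinct and not adjacent. Then every scope misses
$x$ or misses $y$. The cost of each constraint under $\alpha_Y$ thus does not
depend on whether $u\in Y$, or does not depend on whether $v\in Y$. Hence
$\Delta_{uv}f=0$, and $G$ is a conflict graph for $f$.

Delete the vertices of $G$ variable by variable, following a deletion order of
the primal graph. Each vertex has at most $d(c-1)+(c-2)=(d+1)(c-1)-1$ neighbors
when it is deleted. Theorem~\ref{thm:main}(b) now gives a set $Y$, and we return
$\alpha_Y$.
\end{proof}

Corollary~\ref{cor:vcsp} applies, for instance, to \textsc{Max $c$-Cut} with
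weights of either sign and to weighted \textsc{Triangle Transversal} on
$d$-degenerate graphs. It also applies to weighted \textsc{Max Sat},
\textsc{Min Ones Sat}, and \textsc{Hitting Set} with $d$-degenerate primal
graphs. Combined with Theorem~\ref{thm:strict}, it shows that every
non-submodular language $\Gamma$ has a class of instances on which optimization
is \NP-hard, strict local search is $\Wone$-hard, and permissive local search is
FPT.

Finally, we combine the upper and lower bounds. The class in the next statement
is arbitrary, and in particular it need not be closed under subgraphs.

\begin{corollary}\label{cor:dichotomy}
For every class $\mathcal C$ of graphs the following are equivalent.
\begin{enumerate}
\item $\mathcal C$ has degeneracy $n^{o(1)}$.
\item For some function $g$, \PLSF with conflict graphs from $\mathcal C$ has a
  deterministic algorithm with running time $O^*(g(k))$.
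\item For some function $g$, it has a randomized algorithm that makes
  $O^*(g(k))$ oracle calls and is correct with probability at least $2/3$.
\end{enumerate}
If these conditions hold, then permissive local search is FPT for \WVC on
$\mathcal C$, and for the VCSP with bounded domain and primal graphs from
$\mathcal C$.
\end{corollary}
\begin{proof}
Assume (1). By Theorem~\ref{thm:main}(b) there is an absolute constant $\gamma$
such that \PLSF can be solved in time $O^*((d+1)^{\gamma k})$, where $d$ is the
larger of $1$ and the degeneracy. Taking $\varepsilon=1/k$ gives
$d+1\le(c_{1/k}+2)n^{1/k}$. Hence
$(d+1)^{\gamma k}\le(c_{1/k}+2)^{\gamma k}n^\gamma$, which proves (2). The same
calculation, applied to Corollaries~\ref{cor:vc} and~\ref{cor:vcsp}, proves the
last sentence of the statement. Clearly (2) implies (3).

Assume (3). On instances with $B=n$ the algorithm makes at most $g(k)n^a$ calls,
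for some constant $a>0$ and some function $g\ge1$. Given $\varepsilon>0$, let
$h=\lceil a/\varepsilon\rceil$ and $k=2h$. By Theorem~\ref{thm:query}(a), each
graph in $\mathcal C$ with $n$ vertices and degeneracy $d$ satisfies
$(d/11k)^h\le4g(k)n^a$. Thus $d\le11k\,(4g(k))^{1/h}\,n^\varepsilon$, which
proves (1).
\end{proof}

\section{Conclusion}

The tractability of permissive local search on sparse inputs is not a special
property of \VC. It holds for every objective whose conflict graph has degeneracy
$n^{o(1)}$, and for black-box objectives it holds on no other class of conflict
graphs.

The negative half of this characterization is proved only in the oracle model. An
explicitly given problem can be tractable on further classes, as \VC is on
bipartite graphs. We do not know whether permissive local search for \VC is FPT
on graphs without $4$-cycles, whose degeneracy can be polynomial in $n$. We also
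do not know whether the exponent $k/2$ is optimal for unit weights. The question
of \citet{Gaspers12} about \textsc{Feedback Vertex Set} is not settled by our
method, since a long cycle can create conflicts between distant vertices.

\end{document}
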